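\documentclass[a4paper, 11pt]{article}

\usepackage{mathtools, amssymb, amsthm, bbm}
\usepackage[round]{natbib}
\usepackage[margin = 1.15in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\one}{\mathbbm{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\ac}{\mathrm{ac}}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{o_{\mathbb{P}}}

\begin{document}

\title{Maximum likelihood under stochastic dominance: \\ inconsistency, exact limit and a sharp threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
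A distribution dominates another at order $r$ if its $(r-1)$-fold integrated distribution function is pointwise smaller; $r = 1$ gives the usual stochastic order and $r = 2$ the increasing concave order. This article determines the large sample behaviour of the nonparametric maximum likelihood estimator of conditional distributions that increase in one of these orders. With a continuous covariate, the estimator approaches the maximizers of the expected log density plus a logarithmic barrier for the order constraint, and the barrier keeps the fixed weight $1/r$. For $r = 1, 2$, the estimator is inconsistent under every joint density of finite entropy on a rectangle. For $r = 1$ and standard bivariate normal data with correlation $\rho$, it converges to $\mathcal{N}(x, 2 - 2\rho)$ instead of $\mathcal{N}(\rho x, 1 - \rho^2)$. With $n$ observations in $K$ ordered samples of equal size, it is uniformly consistent over bounded densities if and only if $K = o(n^{r/(r+1)})$.
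\end{abstract}

\section{Introduction}
Maximum likelihood is the oldest method for estimating stochastically ordered distributions. \citet{Brunk1966} derived the nonparametric maximum likelihood estimator (NPMLE) for two samples and proved that it is consistent, \citet{Feltz1985} showed how to compute it for $K$ samples, and \citet{Praestgaard1996} found its limiting distribution for two samples. The later development towards regression has relied on other estimators. \citet{Elbarmi2005} apply isotonic least squares to the empirical cumulative distribution functions (CDFs), and \citet{Moesching2020} and \citet{HZG2021} proved that this is consistent with continuous and with partially ordered covariates; \citet{Bladt2026} treat censored responses. For the stronger likelihood ratio order, \citet{Moesching2024} do maximize the likelihood with a general real covariate. For the weaker increasing concave and convex orders, \citet{Henzi2021} constructed a consistent estimator indirectly, through integrated CDFs, because a consistency proof for the likelihood or least squares estimator seemed intractable.

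This leaves open whether the NPMLE works in regression, and the question appears to be unresolved even for first order dominance. There are reasons to expect that it does. The model is compact, least squares is consistent in it, and for a binary response the NPMLE is ordinary isotonic regression. This article shows that the NPMLE is nevertheless inconsistent for a continuous response, identifies its limit, and determines how many ordered groups it can handle. The limit theorem and the threshold are proved for dominance of every order.

For a finite signed measure $\mu$ on $[0,1]$ and an integer $r \geq 1$, let
\[
\mu^{[r]}(y) = \int_{(-\infty, y]} \frac{(y - t)^{r-1}}{(r-1)!} \, \mu(dt), \quad y \in \R.
\]
Distributions are identified with their CDFs, and $F \preceq_r F'$ means that $F^{[r]} \geq F'^{[r]}$ on $\R$. Thus $\preceq_1$ is first order stochastic dominance and $\preceq_2$ is the increasing concave order. Results for the increasing convex order follow by reflecting both the covariate and the response.

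Inconsistent maximum likelihood estimators are known in other problems, for instance with incidental parameters \citep{Neyman1948}, under uniform stochastic ordering \citep{Rojo1991}, and with interval censoring and continuous marks \citep{Maathuis2008}. The mechanism here is related to longest increasing subsequences, where the reduction to small boxes of Poisson points goes back to \citet{Hammersley1972} and \citet{Deuschel1995}. The closest work in method is by \citet{Sjostrand2023}, who obtains a variational problem over monotone surfaces for the largest unions of monotone subsequences of a random permutation. The box problem and the cut-off argument below follow the pattern of stochastic homogenization \citep{DalMaso1986}, and for $r = 2$ the scaling is that of convex hull peeling \citep{Calder2020}. For $r = 1$ and uniform data, the limiting functional is the one which \citet{Abrams2017} found for fixed-energy harmonic functions on a square grid, and the normal example is verified with a conjugate function in their sense.

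\section{Estimation} \label{sec:estimation}
Fix $r \geq 1$, and write $\kappa = 1/(r+1)$ and $S = (0,1)^2$. Let $\G$ be the set of families $G = (G_x)_{x \in [0,1]}$ of distributions on $[0,1]$ with $G_x \preceq_r G_{x'}$ for $x \leq x'$. For $K \in \mathbb{N}$, divide the covariate range into $K$ bins of equal length and let $\G_K \subset \G$ consist of the families that are constant on each bin. This is the model of $K$ ordered samples. Put $\G_\infty = \G$. Given observations $(X_1, Y_1), \dots, (X_n, Y_n) \in S$, an NPMLE in $\G_K$ is any maximizer over $\G_K$ of
\[
\ell_n(G) = \frac{1}{n} \sum_{i = 1}^n \log G_{X_i}(\{Y_i\}).
\]
All proofs are given in the appendix.

\begin{prop} \label{prop:exists}
An NPMLE exists for every $K \leq \infty$, and its masses $G_{X_i}(\{Y_i\})$ are unique. It can be chosen with support in $\{Y_1, \dots, Y_n\}$ if $r = 1$, and in $\{0, Y_1, \dots, Y_n, 1\}$ if $r = 2$.
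\end{prop}

For $r = 1$, the estimator is equivariant under strictly increasing transformations of the response, so the restriction to $[0,1]$ is immaterial. For $r = 2$, some bound on the support is needed, because arbitrarily small masses placed far to the left would make the constraint void. Appendix \ref{app:range} treats the alternative of using the range of the data as the bound.

The distance between two families is measured by
\[
d(G, G') = \int_0^1 \int_0^1 |G_x(y) - G'_x(y)| \, dy \, dx .
\]
For $G \in \G$, the function $M_G(x,y) = G_x^{[r]}(y)$ is decreasing in $x$, and the derivatives
\[
a_G(x,y) = \partial_y G_x(y), \qquad b_G(x,y) = -\partial_x M_G(x,y)
\]
exist and are nonnegative almost everywhere in $S$. The first is the density of the absolutely continuous part of $G_x$, and the second measures how strictly the order constraint holds.

\section{Limit and inconsistency} \label{sec:limit}
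Only one assumption is made in this section. It does not require the true conditional distributions $F_x$ to be smooth or to be ordered.

\medskip
\noindent\textbf{(D)} \ The pairs $(X_i, Y_i)$ are independent copies of $(X,Y)$, which has a density $f$ on $S$ with $\Ent(f) = \int f \log f < \infty$.

\medskip
The limit of the NPMLE is described by the criterion
\begin{equation} \label{eq:psi}
\Psi(G) = \E\big[ r \log a_G(X,Y) + \log b_G(X,Y) \big] \in [-\infty, \infty).
\end{equation}

\begin{thm} \label{thm:limit}
Assume (D). Then $\Psi$ has a finite maximum on $\G$, attained on a compact set $\G^*$. Let $\hat{G}_n$ be an NPMLE in $\G_{K_n}$, where $K_n = \infty$ or, more generally, $K_n / n^{r/(r+1)} \rightarrow \infty$. Then, in probability,
\[
\min_{G \in \G^*} d(\hat{G}_n, G) \rightarrow 0, \qquad
\ell_n(\hat{G}_n) + \frac{\log n}{r+1} \rightarrow c_r + \frac{\max \Psi - \Ent(f)}{r+1},
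\]
where $c_r \in \R$ depends only on $r$. The same is true for any $\hat{G}_n \in \G_{K_n}$ that maximizes $\ell_n$ up to $\op(1)$.
\end{thm}

In a correctly specified model, the first term in \eqref{eq:psi} is maximized by the truth. The second term is a logarithmic barrier, which rewards dependence of $G_x$ on $x$ whether or not the data show any. Its origin can be seen informally as follows. An atom of mass $p$ at $Y_i$ is collected from a window of length $p/a$, which changes $M_G$ by about $p^r/a^{r-1}$. The constraint absorbs this change over a covariate interval of length $p^r/(a^{r-1}b)$. The atom therefore occupies an area $p^{r+1}/(a^r b)$, while an area $1/(nf)$ is available per observation. So $p$ is of order $[a^r b/(nf)]^{\kappa}$, and taking logarithms suggests \eqref{eq:psi}.

For $r = 1, 2$, the barrier always moves the limit away from the truth. To state this, let $d_f$ be defined like $d$, with the distribution of $X$ in place of $dx$.

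\begin{thm} \label{thm:inconsistent}
Assume (D), and let $\hat{G}_n$ be as in Theorem \ref{thm:limit}.
\begin{itemize}
\item[(i)] If $r \in \{1,2\}$, then $M_G(X,Y) = M_{G'}(X,Y)$ almost surely for any $G, G' \in \G^*$. In particular, $d(G,G') = 0$ if $f > 0$ almost everywhere.
\item[(ii)] If $r \in \{1,2\}$, there is a $\Delta > 0$ such that $\PP(d_f(\hat{G}_n, F) \geq \Delta) \rightarrow 1$.
\item[(iii)] If $r \geq 1$ is arbitrary and $f$ is bounded and bounded away from zero, then every $G \in \G^*$ satisfies $G_x \rightarrow \delta_0$ as $x \downarrow 0$ and $G_x \rightarrow \delta_1$ as $x \uparrow 1$, weakly. The conclusion of (ii) holds also in this case.
\end{itemize}
\end{thm}

Part (ii) includes smooth and strictly ordered families, for which the constraint is nowhere binding in the population. By part (iii), the limit runs from the smallest to the largest possible distribution even if $X$ and $Y$ are independent and uniform. For normal data, the limit can be computed.

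\begin{prop} \label{prop:normal}
Let $(X,Y)$ be bivariate normal with standard normal marginals and correlation $\rho \in (-1,1)$, and let $\hat{G}_n$ be an NPMLE under first order stochastic dominance, without binning. Then, for every $T > 0$,
\[
\sup_{|x| \leq T, \, y \in \R} \left| \hat{G}_{n;x}(y) - \Phi\left( \frac{y - x}{\sqrt{2 - 2\rho}} \right) \right| \rightarrow 0
\]
in probability, where $\Phi$ is the standard normal CDF. Moreover, $c_1 = \log(2)/2$.
\end{prop}

The true conditional distributions $\mathcal{N}(\rho x, 1 - \rho^2)$ satisfy the constraint whenever $\rho \geq 0$. The limit has slope one for every $\rho$, so it misses regression to the mean entirely. For independent variables, it is $\mathcal{N}(x,2)$.

\section{Consistency with few groups} \label{sec:groups}
For $r = 1$ and two samples the NPMLE is consistent, so there must be a transition as the number of groups grows. It is located under the following assumption, in which everything except $\Lambda$ may depend on $n$.

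\medskip
\noindent\textbf{(K)} \ There are $K$ independent samples of sizes $n_1 + \dots + n_K = n$ from distributions $F_1 \preceq_r \dots \preceq_r F_K$ on $[0,1]$ with densities bounded by $\Lambda \geq 1$.

\medskip
The samples are identified with the bins of $\G_K$. For an NPMLE $(\hat{G}_1, \dots, \hat{G}_K)$, let
\[
R_n = \sum_{j = 1}^K \frac{n_j}{n} \sup_{y} |\hat{G}_j(y) - F_j(y)|.
\]

\begin{thm} \label{thm:threshold}
\begin{itemize}
\item[]
\item[(i)] Under (K), $\E R_n \leq C (K^{r+1}/n^r)^{1/(12r)}$, where $C$ depends only on $r$ and $\Lambda$.
\item[(ii)] If the samples have equal size, all $F_j$ are uniform, and $K \geq c n^{r/(r+1)}$ for some $c > 0$, then $\liminf_{n \rightarrow \infty} \E R_n > 0$.
\end{itemize}
For equal sample sizes, $\E R_n$ therefore tends to zero uniformly under (K) if and only if $K = o(n^{r/(r+1)})$.
\end{thm}

With $m$ observations per group, the condition reads $K = o(m^r)$. Under first order dominance, the number of groups must be small compared to the group size, and it is not enough that $m \rightarrow \infty$. Under the increasing concave order, the threshold is $K = o(n^{2/3})$. Sufficiently coarse binning also repairs the estimator for a continuous covariate.

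\begin{cor} \label{cor:binning}
Assume (D), that $F \in \G$, and that all $F_x$ have densities bounded by $\Lambda$. If $K_n \rightarrow \infty$ and $K_n = o(n^{r/(r+1)})$, then every NPMLE in $\G_{K_n}$ satisfies $d_f(\hat{G}_n, F) \rightarrow 0$ in probability.
\end{cor}

\section{Discussion}
The results explain why a consistency proof for the NPMLE under the increasing concave order could not be found, and they show that the use of other estimators by \citet{Moesching2020} and \citet{Henzi2021} is necessary for more than computational reasons. Least squares does not share the defect. The loss $\int_0^1 (G_x(t) - \one\{y \leq t\})^2 \, dt$ is Lipschitz in $G_x \in L_1(0,1)$. Splitting $[0,1]$ according to the values of the monotone function $m_G$ in the proof of Lemma \ref{lem:compact} approximates every $G \in \G$, uniformly in $x$, by a step function with boundedly many steps and values in a fixed finite set. The law of large numbers is therefore uniform over $\G$, and the least squares estimator is consistent for every $r$ and $F \in \G$.

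Some questions are not settled here. The limit of the NPMLE is unknown when $K$ is of exact order $n^{r/(r+1)}$, and the exponent in Theorem \ref{thm:threshold} (i) is not claimed to be sharp. For $r \geq 3$, uniqueness of the limit is not proved, and inconsistency under (D) is only established for densities bounded above and below.

\appendix

\section{Atoms under order constraints} \label{app:atoms}
Below, $C$ denotes constants that depend only on $r$ unless stated otherwise, $|B|$ is the Lebesgue measure of $B$, $\Leb$ is the uniform distribution, and $\|\nu\|$ is the total variation norm. Measures on $S$ are extended by zero to $[0,1]^2$. Statements ``with probability at least'' refer to inner probability where necessary.

Let $\Cc$ be the convex cone of functions $M: S \rightarrow \R$ with three properties: $M(\cdot,y)$ is decreasing for every $y$; for every $x$, there is a finite measure $\mu_x$ on $(0,1)$ such that $M(x,\cdot) - \mu_x^{[r]}$ is a polynomial of degree less than $r$; and the measures
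\[
\alpha_M = \partial_y^r M = \mu_x(dy) \, dx, \qquad \beta_M = -\partial_x M
\]
are finite. For $M \in \Cc$, a finite set $A \subset S$ and real $n \geq 1$, define $J_M(x,y) = \mu_x(\{y\})$ and
\[
e(M) = \kappa\big[r \alpha_M(S) + \beta_M(S)\big], \qquad L_n(M;A) = \frac{1}{n} \sum_{z \in A} \log\big(n^{\kappa} J_M(z)\big).
\]
A family $G \in \G$ is identified with $M_G \in \Cc$. Then $e(G) \leq 1$, the absolutely continuous parts of $\alpha_G$ and $\beta_G$ have densities $a_G$ and $b_G$, and $L_n(G;Z) = \ell_n(G) + \kappa \log n$ for the sample $Z$.

For $\varphi \in C_c^\infty(0,1)$, one has $\int \varphi \, d\mu_x = (-1)^r \int \varphi^{(r)}(y) M(x,y) \, dy$. Comparing $x$ with the other points of an interval $T \ni x$ and averaging gives
\begin{equation} \label{eq:trace}
\left| \int \varphi \, d\mu_x - \frac{1}{|T|} \int_{T \times (0,1)} \varphi(y) \, d\alpha_M \right| \leq \|\varphi^{(r)}\|_\infty \, \beta_M(T \times \operatorname{supp} \varphi).
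\end{equation}

For a finite measure $\nu$ on $[0,1]^2$, let $\nu^{\ac}$ be the density of its absolutely continuous part. Partition $[0,1]^2$ into dyadic squares $Q$ of side $2^{-j}$, called the squares of level $j$. Let $\nu^{(j)}$ be the function which on $Q$ equals the smallest multiple of $2^{-j}$ strictly greater than $\nu(Q)/|Q|$.

\begin{lem} \label{lem:compact}
Let $f$ be a density on $S$ with $\Ent(f) < \infty$, and let $j_m \rightarrow \infty$.
\begin{itemize}
\item[(i)] If $\nu_m \rightarrow \nu$ weakly on $[0,1]^2$, then the upper limits of $\int f \log \nu_m^{\ac}$ and $\int f \log \nu_m^{(j_m)}$ are at most $\int f \log \nu^{\ac}$.
\item[(ii)] The space $(\G,d)$ is compact. If $d(G_m,G) \rightarrow 0$, then the upper limits of $\Psi(G_m)$ and $\Psi_{j_m}(G_m)$ are at most $\Psi(G)$, where $\Psi_j(G) = \int f \, [r \log \alpha_G^{(j)} + \log \beta_G^{(j)}]$.
\end{itemize}
\end{lem}

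\begin{proof}
(i) The difference $\Ent(f) - \int f \log \nu^{\ac}$ is the relative entropy of $f(z)\,dz$ with respect to $\nu$. It equals the supremum of $\int \varphi f - \log \int \exp(\varphi) \, d\nu$ over continuous $\varphi$ \citep[Lemma 1.4.3]{Dupuis1997}, so it is weakly lower semicontinuous in $\nu$. The measures $\nu_m^{(j_m)}(z) \, dz$ also converge weakly to $\nu$.

(ii) The metric $\int_0^1 |\mu^{[r]} - \nu^{[r]}|$ on the distributions on $[0,1]$ is weakly continuous, and hence induces the compact weak topology. In this metric, $G_x$ and $G_{x'}$ have distance $|m_G(x) - m_G(x')|$, where $m_G(x) = \int_0^1 M_G(x,y) \, dy \in [0,1]$ is decreasing. In particular, $x \mapsto G_x$ is weakly continuous outside a countable set. Given a sequence in $\G$, choose a subsequence along which the functions $m_G$ converge pointwise, and the distributions converge at rational $x$ and at the discontinuities of the limit of the $m_G$. They then converge at every $x$. The order is preserved in the limit, and dominated convergence gives convergence in $d$.

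If $d(G_m,G) \rightarrow 0$, then $M_{G_m} \rightarrow M_G$ in $L_1(S)$. So all weak limit points of $\alpha_{G_m}$ and $\beta_{G_m}$ agree with $\alpha_G$ and $\beta_G$ on $S$, and (i) applies.
\end{proof}

To construct ordered distributions with prescribed atoms, let $1/h$ be an integer and divide $(0,1]$ into the rows $I_l = ((l-1)h, lh]$. For a signed measure $\nu$ on $I_l$, let $q_\nu$ be the polynomial density on $I_l$ of degree less than $r$ with the same moments of order $0, \dots, r-1$ as $\nu$. Explicitly,
\begin{equation} \label{eq:legendre}
q_\nu = h^{-1} \sum_{k < r} P_k \int P_k \, d\nu,
\end{equation}
where the $P_k$ are the orthonormal polynomials for the uniform distribution on $I_l$, so that $|P_k| \leq C$ on $I_l$. Put $\nu^\circ = \nu - q_\nu \, dy$. Then $(\nu^\circ)^{[r]}$ vanishes outside the interior of $I_l$, and on $I_l$ it is bounded by $C\|\nu\| \min(h,y)^{r-1}$, where $\min(h,y) \leq 2y/l$. Hence there is a constant $C_0 = C_0(r)$ with
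\begin{equation} \label{eq:c0}
\|q_\nu\|_\infty \leq C_0 \|\nu\| / h, \qquad |(\nu^\circ)^{[r]}| \leq C_0 \, l^{1-r} \|\nu\| \, (\delta_0 - \delta_1)^{[r]} \ \text{ on } \R.
\end{equation}

\begin{lem} \label{lem:construct}
Let $F_1 \preceq_r \dots \preceq_r F_p$ be distributions on $[0,1]$ and $t > 0$. Let $\nu_{jl}$ be signed measures on $I_l$ with $F_j + \sum_l \nu_{jl} \geq 0$, $\|q_{\nu_{jl}}\|_\infty \leq t$ and $2C_0 p \, l^{1-r} \|\nu_{jl}\| \leq t$. Then there are distributions $G_1 \preceq_r \dots \preceq_r G_p$ on $[0,1]$ such that $(1 + 2t) G_j \geq F_j + \sum_l \nu_{jl}$ as measures.
\end{lem}

\begin{proof}
Define
\[
(1 + 2t) G_j = F_j + \sum_l \nu_{jl}^\circ + t \, \Leb + t\big[(1 - j/p)\delta_0 + (j/p)\delta_1\big].
\]
Each $G_j$ has mass one, and $\|q_{\nu_{jl}}\|_\infty \leq t$ gives the lower bound. The last term contributes $(t/p)(\delta_0 - \delta_1)^{[r]}$ to $(1+2t)(G_j - G_{j+1})^{[r]}$. By \eqref{eq:c0}, each of the two sums over $l$ contributes at most half of this in absolute value.
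\end{proof}

A grid consists of rows of height $h$ and of $p$ columns, given by a partition of the covariate range into intervals of length at least $w$. Let $Z \subset S$ be a finite set that avoids the row boundaries. For $z = (x,y) \in Z$, let $N(z)$ be the number of points of $Z$ in the cell of $z$, and let $h\tau(z)$ be the distance of $y$ to the nearest row boundary. Define
\[
\omega(z) = \log N(z) + r \log(1/\tau(z)) + r\log(1/y) \geq 0, \qquad \omega(A) = \sum_{z \in A} \omega(z).
\]

\begin{lem} \label{lem:grid}
\begin{itemize}
\item[]
\item[(i)] If $M \in \Cc$, $A \subseteq Z$, and $U$ is the union of the columns that meet $A$, then
\[
\sum_{z \in A} \log J_M(z) \leq \#A \, \log\left( \frac{C}{\#A} \left[ \frac{\alpha_M(S)}{w} + \frac{\beta_M(U)}{h^r} \right] \right) + \omega(A).
\]
\item[(ii)] If $p \leq h^{-r}$, there is an $H \in \G$, constant on each column, with $\log J_H(z) \geq \log h - C - \omega(z)$ for all $z \in Z$.
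\end{itemize}
\end{lem}

\begin{proof}
(i) Let $z = (x,y)$ lie in the cell $T \times I$. Apply \eqref{eq:trace} to a function $0 \leq \varphi \leq 1$ with support in $I$, $\varphi(y) = 1$ and $\|\varphi^{(r)}\|_\infty \leq C(h\tau(z))^{-r}$. This yields
\[
\tau(z)^r J_M(z) \leq \alpha_M(T \times I)/w + C \beta_M(T \times I)/h^r.
\]
Divide by $N(z)$, sum over $A$, and use Jensen's inequality.

(ii) Apply Lemma \ref{lem:construct} with $F_j = \Leb$ and $t = 1$. For $\nu_{jl}$ take $h(lh)^{r-1}/(2C_0)$ times the empirical distribution of the ordinates in cell $(j,l)$, or zero if the cell is empty. The conditions hold by \eqref{eq:c0} and $p h^r \leq 1$, and $J_H(z) \geq h y^{r-1}/(6C_0N(z))$.
\end{proof}

The standard grid for $n \geq 1$ has $h = 1/\lceil n^\kappa \rceil$ and columns of width between $h^r$ and $4h^r$, so its cells have area at most $4/n$. If $K \geq h^{-r}$, the columns can be taken as unions of bins, and then $H \in \G_K$. With $s = \#A/n$, Lemma \ref{lem:grid} becomes
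\begin{equation} \label{eq:apriori}
L_n(M;A) \leq s \log\big(C e(M)/s\big) + \omega(A)/n, \qquad L_n(H;A) \geq -Cs - \omega(A)/n.
\end{equation}
These bounds show that a small fraction of the observations can be removed or added at a small cost.

\begin{lem} \label{lem:few}
Let $\mathcal{D}$ be a set of densities on $S$ for which the functions $g \log_+ g$, $g \in \mathcal{D}$, are uniformly integrable. There is a function $\eta$ with $\eta(\eps) \rightarrow 0$ as $\eps \downarrow 0$, depending only on $\mathcal{D}$ and $r$, with the following property. Let $g \in \mathcal{D}$ and $\eps \in (0,1/2)$, let $Z$ be a sample of size $n$ from $g$ or a Poisson process with intensity $ng$, and let $H$ be as in \eqref{eq:apriori}. With probability at least $1 - \eta(\eps)$, all $A \subseteq Z$ with $\#A \leq \eps n$ satisfy
\begin{itemize}
\item[(i)] $L_n(M;A) \leq \eta(\eps)$ for all $M \in \Cc$ with $e(M) \leq 2$,
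\item[(ii)] $L_n((1 - \eps)G + \eps H; Z) \geq L_n(G; Z \setminus A) - \eta(\eps)$ for all $G \in \G$.
\end{itemize}
\end{lem}

\begin{proof}
The main step is to show that, uniformly in $n$, $g$ and the standard grid,
\begin{equation} \label{eq:ui}
\frac{1}{n} \, \E \sum_{z \in Z} (\omega(z) - t)_+ \rightarrow 0, \quad t \rightarrow \infty.
\end{equation}
The three terms of $\omega$ can be treated separately. Let $\bar{g}$ be the cellwise average of $g$. Given a point at $z$, the mean of $N(z)$ is at most $1 + 4\bar{g}(z)$. Since $(\log N - t)_+ \leq \log(1 + e^{-t}N)$, two applications of Jensen's inequality give
\[
\frac{1}{n} \, \E \sum_{z \in Z} (\log N(z) - t)_+ \leq \int \bar{g} \log\big(1 + e^{-t}(1 + 4\bar{g})\big) \leq \int g \log\big(1 + e^{-t}(1 + 4g)\big),
\]
which tends to zero uniformly on $\mathcal{D}$. For $v = \log(1/\tau)$ or $v = \log(1/y)$, distinguishing whether $g \leq e^{v/2}$ shows that
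\[
g v \one\{v > t\} \leq v e^{v/2} \one\{v > t\} + 2 g \log(g) \one\{g > e^{t/2}\}.
\]
The integral of the right-hand side tends to zero uniformly, because $2\tau$ and $y$ are uniformly distributed under Lebesgue measure. This proves \eqref{eq:ui}.

Now $\omega(A) \leq t \eps n + \sum_{z \in Z} (\omega(z) - t)_+$. Take $t = \eps^{-1/2}$ and apply Markov's inequality to the last sum and to $\#Z$. Outside an event whose probability tends to zero with $\eps$, one has $\#Z \leq \eps^{-1/2}n$, and all $\omega(A)/n$ are below a bound that tends to zero with $\eps$. Both claims follow from \eqref{eq:apriori}, since the left-hand side in (ii) is at least
\[
L_n(G; Z \setminus A) + (\#Z/n) \log(1 - \eps) + L_n(H;A) + \eps \log \eps. \qedhere
\]
\end{proof}

\section{Proofs of theoretical results} \label{app:proofs}

\begin{proof}[Proof of Proposition \ref{prop:exists}]
The likelihood depends on finitely many distributions, which can be extended to a step function in $\G_K$. They range over a weakly compact convex set on which $\ell_n$ is upper semicontinuous, and $\ell_n$ is finite at the pooled empirical distribution. This gives existence, and strict concavity of the logarithm gives uniqueness of the masses. For $r = 1$, move all mass with an increasing map onto $\{Y_1, \dots, Y_n\}$ that fixes these points. For $r = 2$, interpolate $G_x^{[2]}$ linearly between the points $0, Y_1, \dots, Y_n, 1$. Both operations preserve the order and do not decrease the masses at the observations.
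\end{proof}

The proof of Theorem \ref{thm:limit} is based on a local version of the likelihood problem. For $\lambda \geq 1$, let $\Pi_\lambda$ be a Poisson process on $S$ with constant intensity $\lambda$, and define
\[
W_\lambda(Z) = \sup_{M \in \Cc} \big[ L_\lambda(M;Z) - e(M) + 1 \big], \qquad c_r = \inf_{\lambda \geq 1} \E W_\lambda(\Pi_\lambda).
\]
In each gap between the abscissae of $Z$, one can replace $M$ by one of its sections without increasing $e(M)$. So $W_\lambda$ is the supremum of a Borel function of finitely many measures and polynomials, and it is universally measurable. By \eqref{eq:apriori}, $|W_\lambda(Z)| \leq 1 + [C\#Z + \omega(Z)]/\lambda$. Together with \eqref{eq:ui}, this shows that the variables $W_\lambda(\Pi_\lambda)$ are uniformly integrable and that $c_r$ is finite.

Let $Z$ be a Poisson process whose intensity on a square $Q$ equals $ng_Q > 0$. Given $a, b > 0$ and $\lambda$, define $u$ and $v$ by
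\[
b u = a v^r, \qquad n g_Q u v = \lambda .
\]
For fixed $a, b, g_Q, \lambda$, these are of order $n^{-r\kappa}$ and $n^{-\kappa}$. So $Q$ can be tiled, up to a remainder of area $o(1)$, by open boxes $B = (x_0, x_0 + u) \times (y_0, y_0 + v)$. Rescaling $Z \cap B$ to $S$ gives independent copies $Z_B$ of $\Pi_\lambda$. For $M \in \Cc$, the function $M_B(s,t) = M(x_0 + us, y_0 + vt)/(av^r)$ is again in $\Cc$, and $J_M = av \, J_{M_B}$ at corresponding points. Since $av = [\lambda a^r b/(ng_Q)]^\kappa$,
\begin{equation} \label{eq:scaling}
n^\kappa J_M = \left(\frac{a^r b}{g_Q}\right)^{\kappa} \lambda^\kappa J_{M_B}, \qquad e(M_B) = \frac{\kappa}{|B|} \left[ \frac{r\alpha_M(B)}{a} + \frac{\beta_M(B)}{b} \right].
\end{equation}

\begin{lem} \label{lem:upper}
Let $g$ be a density that is constant on the squares of level $j$, and let $Z$ be a Poisson process with intensity $ng$. As $n \rightarrow \infty$, uniformly over $M \in \Cc$ with $e(M) \leq 2$,
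\[
L_n(M;Z) \leq c_r - \kappa \, \Ent(g) + \kappa \int g \, \big[ r \log \alpha_M^{(j)} + \log \beta_M^{(j)} \big] + \op(1).
\]
\end{lem}

\begin{proof}
Fix $\lambda$ and a square $Q$ on which $g = g_Q > 0$. The pair $(\alpha_M^{(j)}, \beta_M^{(j)})$ has only finitely many possible values $(a,b)$ on $Q$, so it suffices to consider one of them and the corresponding tiling. By \eqref{eq:scaling} and $\lambda/n = g_Q|B|$,
\[
L_n(M; Z \cap B) \leq g_Q|B| \big[ W_\lambda(Z_B) + e(M_B) - 1 \big] + \kappa \, \frac{\#(Z \cap B)}{n} \log \frac{a^r b}{g_Q}.
\]
Since $\alpha_M(Q) \leq a|Q|$ and $\beta_M(Q) \leq b|Q|$, one has $\sum_B |B| e(M_B) \leq |Q|$. The remainder of the tiling contains $\op(n)$ points, which contribute at most $\op(1)$ by Lemma \ref{lem:few} (i). The law of large numbers therefore gives
\[
L_n(M; Z \cap Q) \leq g_Q|Q| \big[ \E W_\lambda(\Pi_\lambda) + \kappa \log(a^r b/g_Q) \big] + \op(1).
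\]
Sum over $Q$, and choose $\lambda$ with $\E W_\lambda(\Pi_\lambda)$ arbitrarily close to $c_r$.
\end{proof}

For a matching lower bound, the solutions in different boxes have to be joined. The next lemma shows that the value $c_r$ can be reached with the prescribed boundary values $M_0(x,y) = y^r/r! - x$.

\begin{lem} \label{lem:glue}
For every $\eps > 0$, there are $\lambda \geq 1$, $\gamma > 0$ and a measurable set $\Omega$ of configurations with $\PP(\Pi_\lambda \in \Omega) \geq 1 - \eps$, such that the following holds for each $Z \in \Omega$. The abscissae of $Z$ have distance at least $\gamma$ from each other and from $0$ and $1$. Moreover, there are $A \subseteq Z$ and $M \in \Cc$ such that $M = M_0$ outside a compact subset of $S$ and
\[
(1 - \eps)\lambda \leq \#A \leq (1 + \eps)\lambda, \qquad L_\lambda(M;A) \geq c_r - \eps .
\]
\end{lem}

\begin{proof}
\emph{Step 1: $W_\lambda(\Pi_\lambda) \rightarrow c_r$ in probability.} Optimizing over multiples of $M$ shows that, for $Z \neq \emptyset$, the supremum in $W_\lambda(Z)$ can be restricted to $e(M) = \#Z/\lambda$. This ratio tends to one in probability. By Jensen's inequality,
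\[
\kappa \int \big[ r \log \alpha_M^{(j)} + \log \beta_M^{(j)} \big] \leq \log\big(e(M) + 2^{-j}\big),
\]
so Lemma \ref{lem:upper} with $g = 1$ and arbitrary $j$ yields $W_\lambda(\Pi_\lambda) \leq c_r + \op(1)$. By uniform integrability, $\E (W_\lambda(\Pi_\lambda) - c_r)_+ \rightarrow 0$. Since $\E W_\lambda(\Pi_\lambda) \geq c_r$, the mean of the negative part also tends to zero.

\emph{Step 2: near-maximizers have asymptotically uniform $\alpha$ and $\beta$.} Let $\lambda = m$ run through the integers, and let $j_m \rightarrow \infty$ sufficiently slowly. There are measurable sets $\Omega_m$ with $\PP(\Pi_m \in \Omega_m) \rightarrow 1$ on which, uniformly, $\#Z/m \rightarrow 1$, $W_m(Z) \rightarrow c_r$, and the bound of Lemma \ref{lem:upper} for $g = 1$ and level $j_m$ holds with error $o(1)$. For each $Z \in \Omega_m$, choose $M_m = M_{m,Z}$ with $e(M_m) = \#Z/m$ that attains $W_m(Z)$ up to $1/m$. Then $L_m(M_m;Z) \rightarrow c_r$. The limits below are derived along an arbitrary sequence of configurations $Z \in \Omega_m$, so they are uniform on $\Omega_m$. By the bound of Lemma \ref{lem:upper},
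\[
\liminf_{m \rightarrow \infty} \int \big[ r \log \alpha_{M_m}^{(j_m)} + \log \beta_{M_m}^{(j_m)} \big] \geq 0.
\]
By Lemma \ref{lem:compact} (i), any weak limit point $(\alpha,\beta)$ of $(\alpha_{M_m}, \beta_{M_m})$ on $[0,1]^2$ satisfies $\int [r \log \alpha^{\ac} + \log \beta^{\ac}] \geq 0$. On the other hand, $r\alpha + \beta$ has total mass $r + 1$. Since $\log s < s - 1$ for $s \neq 1$, both $\alpha$ and $\beta$ must be Lebesgue measure.

\emph{Step 3: near-maximizers are close to $M_0$.} Fix $\delta \in (0,1/10)$. The claim is that there are polynomials $p_m(y)$ of degree less than $r$ such that $E_m = M_m - M_0 - p_m$ and its right derivatives in $y$ up to order $r-1$ tend to zero, uniformly on $(0,1) \times [\delta/2, 1 - \delta/2]$. Let $\mu_{m,x}$ be the measures belonging to $M_m$. Apply \eqref{eq:trace} to the intervals of an arbitrarily fine finite partition of $(0,1)$. By Step 2, $\int \varphi \, d\mu_{m,x} \rightarrow \int \varphi$ uniformly in $x$, for each $\varphi \in C_c^\infty(0,1)$. Enclosing indicators between finitely many such functions gives
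\[
\sup_{x} \ \sup_{\delta/2 \leq s \leq t \leq 1 - \delta/2} |\mu_{m,x}((s,t]) - (t - s)| \rightarrow 0.
\]
Hence the claim holds with $p_m$ replaced by the Taylor polynomial $p_{m,x}$ of degree $r - 1$ of $(M_m - M_0)(x,\cdot)$ at $y = 1/2$. Furthermore, the convergence of $\beta_{M_m}$ to Lebesgue measure implies
\[
\sup_x \left| \int \varphi(y) \big[ (M_m - M_0)(x,y) - (M_m - M_0)(1/2,y) \big] \, dy \right| \rightarrow 0
\]
for continuous $\varphi \geq 0$ with support in $[\delta, 1 - \delta]$. Finitely many such $\varphi$ determine a polynomial of degree less than $r$. So the coefficients of $p_{m,x} - p_{m,1/2}$ tend to zero uniformly in $x$, and one can take $p_m = p_{m,1/2}$.

\emph{Step 4: cut-off.} Let $0 \leq \chi \leq 1$ be smooth, equal to one on $[\delta, 1-\delta]^2$ and supported in $(\delta/2, 1 - \delta/2)^2$. Define
\[
M = M_0 + \chi E_m/(1 + \delta).
\]
By Step 3 and the Leibniz rule, $\partial_y^r(\chi E_m)(x,\cdot) = \chi \, (\mu_{m,x} - dy) + o(1) \, dy$. For $x < x'$, monotonicity of $M_m$ gives $E_m(x',y) - E_m(x,y) \leq x' - x$, and hence
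\[
(\chi E_m)(x',y) - (\chi E_m)(x,y) \leq (1 + o(1))(x' - x).
\]
Both error terms are uniform. For large $m$, it follows that $M \in \Cc$ and that $J_M = J_{M_m}/(1 + \delta)$ on $A = Z \cap [\delta, 1 - \delta]^2$. With probability at least $1 - \eta(5\delta) - o(1)$, one has $\#(Z \setminus A) \leq 5\delta m$ and, by Lemma \ref{lem:few} (i),
\[
L_m(M;A) \geq L_m(M_m;Z) - \eta(5\delta) - 2\delta.
\]
Choose $\delta$ small, then $\lambda = m$ large, and finally $\gamma$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
The family $G^\circ_x = [\Leb + (1-x)\delta_0 + x\delta_1]/2$ has $a_{G^\circ} = 1/2$ and $b_{G^\circ} = y^{r-1}/(2(r-1)!)$. Since $\E \log(1/Y) < \infty$ by the proof of Lemma \ref{lem:few}, $\Psi(G^\circ)$ is finite. Also $\Psi \leq (r+1)\Ent(f)$ by Jensen's inequality, so the statement about $\G^*$ follows from Lemma \ref{lem:compact} (ii).

Let $f_j$ be the average of $f$ over the squares of level $j$, and put $\eps_j = \|f - f_j\|_1 + 2^{-j}$, so that $\eps_j \rightarrow 0$. By Jensen's inequality, Lemma \ref{lem:few} applies to $\mathcal{D} = \{f, f_1, f_2, \dots\}$, and $\Ent(f_j) \rightarrow \Ent(f)$. Let $Z$ be the sample. Using a maximal coupling of $f$ and $f_j$ for each observation and an independent Poisson sample size, one obtains a Poisson process $Z'$ with intensity $nf_j$ such that $\#(Z \triangle Z') \leq \eps_j n$ with probability tending to one.

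\emph{Upper bound.} Let $\mathcal{A} \subseteq \G$ be closed and nonempty. Apply Lemma \ref{lem:few} (i) to $Z$, and Lemmas \ref{lem:few} (ii) and \ref{lem:upper} to $Z'$. With probability at least $1 - 2\eta(\eps_j) - o(1)$, for every $G \in \mathcal{A}$ and $G' = (1 - \eps_j)G + \eps_j H$,
\begin{align*}
L_n(G;Z) & \leq L_n(G; Z \cap Z') + \eta(\eps_j) \leq L_n(G';Z') + 2\eta(\eps_j) \\
& \leq c_r + \kappa\big[\Psi_j(G') - \Ent(f_j)\big] + 2\eta(\eps_j) + \eps_j.
\end{align*}
Here $d(G,G') \leq \eps_j$. By Lemma \ref{lem:compact} (ii), the supremum of $\Psi_j$ over the $\eps_j$-neighbourhood of $\mathcal{A}$ has upper limit at most $\max_{\mathcal{A}} \Psi$. Letting $j \rightarrow \infty$ gives
\begin{equation} \label{eq:upper}
\sup_{G \in \mathcal{A}} L_n(G;Z) \leq c_r + \kappa\big[\max_{\mathcal{A}} \Psi - \Ent(f)\big] + \op(1),
\end{equation}
where the left-hand side tends to $-\infty$ in probability if $\max_{\mathcal{A}} \Psi = -\infty$.

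\emph{Smoothing.} Call $G \in \G$ regular if $M_G$ is smooth on $S$, $a_G$ and $b_G$ are positive on $S$, and $\Psi(G)$ is finite. The supremum of $\Psi$ over regular families equals $\max \Psi$. To see this, extend $G \in \G^*$ constantly to $x < 0$ and $x > 1$. Let $V_1, V_2$ be independent with a smooth density supported in $[-1,1]$, and let $G^\delta_x$ be the law of $\delta + (1 - 2\delta)Y' + \delta V_2$, where $Y' \sim G_{x + \delta V_1}$ given $V_1, V_2$. Increasing affine maps and mixtures preserve $\preceq_r$, so $G^\delta \in \G$, and
\[
M_{G^\delta}(x,y) = (1 - 2\delta)^{r-1} \, \E M_G\left(x + \delta V_1, \frac{y - \delta - \delta V_2}{1 - 2\delta}\right)
\]
is smooth. Its derivatives $a_{G^\delta}$ and $b_{G^\delta}$ are bounded from below by rescaled mollifications of $a_G \one_S$ and $b_G \one_S$. These converge to $a_G$ and $b_G$ in $L_1$, and almost everywhere along a sequence $\delta \downarrow 0$. For $t \in (0,1)$, the families $(1-t)G^\delta + tG^\circ$ are regular. By Fatou's lemma, the lower limit of their values of $\Psi$ along this sequence is at least $\Psi(G) + (r+1)\log(1-t)$.

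\emph{Lower bound.} Fix a regular $G$, integers $2 \leq i \leq j$ and $\eps > 0$, and take $\lambda, \gamma, \Omega$ from Lemma \ref{lem:glue}. Let $U = [2^{-i}, 1 - 2^{-i}]^2$. For each square $Q \subseteq U$ of level $j$ on which $f_j = g_Q > 0$, let $a_Q$ and $b_Q$ be the infima of $a_G$ and $b_G$ on $Q$, and tile $Q$ with the corresponding boxes. Call a box $B$ good if $Z'_B \in \Omega$. For a good box, let $M$ and $A$ be as in Lemma \ref{lem:glue}.

Move each abscissa in $Z' \cap B$ to the midpoint of its bin; nothing is moved if $K_n = \infty$. In the coordinates of the rescaled box, let $\sigma$ be the piecewise linear map that fixes $0$ and $1$ and sends each moved abscissa back to the original one. The displacements are at most $1/(K_n u) \rightarrow 0$ and the gaps are at least $\gamma$. So for large $n$ and all good boxes, $\sigma$ is an increasing homeomorphism with slope at most $1 + \eps$. The function
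\[
D(s,t) = (M - M_0)(\sigma(s),t)/(1 + \eps)
\]
then has compact support in $S$, and $M_0 + D \in \Cc$. In every good box, add $a_Q v^r D((x - x_0)/u, (y - y_0)/v)$ to $M_G$. Since $a_G \geq a_Q$ and $b_G \geq b_Q = a_Q v^r/u$ on $B$, the result is decreasing in $x$ and has a nonnegative $r$-th derivative in $y$ for every $x$. The modifications have compact support and so do not change the total masses. The result therefore defines a member of $\G$, and evaluating it at the bin midpoints gives a family $G' \in \G_{K_n}$.

Let $A' \subseteq Z'$ be the union of the sets $A$ over the good boxes, in the original coordinates. With probability tending to one, at least a fraction $1 - 2\eps$ of the boxes in each $Q$ is good, and by \eqref{eq:scaling},
\begin{align}
L_n(G';A') & \geq \sum_{Q \subseteq U} g_Q|Q| \big[ c_r + \kappa \log(a_Q^r b_Q/g_Q) \big] - C'\eps, \label{eq:lower} \\
\#(Z' \setminus A')/n & \leq \int_{S \setminus U} f + 4\eps, \nonumber
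\end{align}
where $C'$ does not depend on $\eps$ or $n$. Put $\eps' = \eps_j + \int_{S \setminus U} f + 4\eps$. Both $A' \setminus Z$ and $Z \setminus A'$ have at most $\eps' n$ points. Apply Lemma \ref{lem:few} (ii) to $Z$, with $H \in \G_{K_n}$, and Lemma \ref{lem:few} (i) to $Z'$. With probability at least $1 - 2\eta(\eps') - o(1)$,
\[
\max_{\G_{K_n}} L_n(\cdot \,; Z) \geq L_n(G'; A' \cap Z) - \eta(\eps') \geq L_n(G';A') - 2\eta(\eps').
\]
Let $\eps \downarrow 0$, then $j \rightarrow \infty$, and then $i \rightarrow \infty$. By uniform continuity of $\log a_G$ and $\log b_G$ on $U$ and the inequality $\int_U f_j \log f_j \leq \int_U f \log f$, the lower limit of the right-hand side of \eqref{eq:lower} is at least $c_r + \kappa[\Psi(G) - \Ent(f)]$. Taking the supremum over regular $G$ yields
\[
\max_{\G_{K_n}} L_n(\cdot \,; Z) \geq c_r + \kappa\big[\max \Psi - \Ent(f)\big] - \op(1).
\]

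Together with \eqref{eq:upper} for $\mathcal{A} = \G$, this proves the convergence of the likelihood. On the set $\mathcal{A}$ of families at distance at least $\delta$ from $\G^*$, the maximum of $\Psi$ is strictly smaller than $\max \Psi$. So \eqref{eq:upper} shows that $\PP(\hat{G}_n \in \mathcal{A}) \rightarrow 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inconsistent}]
In this proof, ``almost surely'' refers to evaluation at $(X,Y)$.

(i) The functions $a_G$ and $b_G$ are affine in $G$, so strict concavity of the logarithm gives $a_G = a_{G'}$ and $b_G = b_{G'}$ almost surely. For $r \leq 2$, the function $\max(M_G, M_{G'})$ equals $M_{G''}$ for some $G'' \in \G$. At almost every point of $S$, the three functions are differentiable in $x$ and have Taylor expansions of order $r$ in $y$, and one of the nonnegative functions $M_{G''} - M_G$ and $M_{G''} - M_{G'}$ vanishes. Hence $a_{G''} \geq a_G$ and $b_{G''} = b_G$ almost surely. Since $M_{G''} \geq M_G$, the family $\tilde{G}_x = (1-x)G''_x + xG_x$ is in $\G$, and
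\[
a_{\tilde{G}} \geq a_G, \qquad b_{\tilde{G}} = b_G + M_{G''} - M_G
\]
almost surely. Optimality of $G$ forces $M_{G''} = M_G$ almost surely, and the same argument applies to $G'$.

(ii) The function $d_f(\cdot, F)$ is continuous on $(\G,d)$ and $\G^*$ is compact. By Theorem \ref{thm:limit}, it therefore suffices to exclude that $d_f(G,F) = 0$ for some $G \in \G^*$. For such a $G$, the variable $G_X(Y)$ is uniform and independent of $X$. For $t \in (0,1/2)$, define CDFs and weights by
\[
\tilde{G}_x = G_x + t(1-x)G_x(1 - G_x), \qquad w_x = 1 + t(1-x)(1 - 2G_x) \in [1/2, 3/2].
\]
For $x < x'$, concavity of $s \mapsto s(1-s)$ yields
\[
\tilde{G}_x - \tilde{G}_{x'} \geq w_x (G_x - G_{x'}) + t(x' - x) G_{x'}(1 - G_{x'}).
\]
If $r = 2$, integrate this inequality over $[0,y]$. Since $w_x$ is decreasing and $M_G(x,\cdot) \geq M_G(x',\cdot)$, integration by parts shows that
\[
\int_0^y w_x (G_x - G_{x'}) \geq w_x(y) \big[M_G(x,y) - M_G(x',y)\big].
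\]
For both values of $r$, it follows that $\tilde{G} \in \G$ and, letting $x' \downarrow x$, that $a_{\tilde{G}} = w a_G$ and $b_{\tilde{G}} \geq w b_G + t\zeta$ almost everywhere. Here $\zeta(x,y)$ equals $G_x(y)(1 - G_x(y))$ for $r = 1$ and $\int_0^y G_x(1 - G_x)$ for $r = 2$. Almost surely $G_X$ is continuous and $0 < G_X(Y) < 1$, so $\zeta > 0$. Thus
\[
\Psi(\tilde{G}) - \Psi(G) \geq (r+1) \, \E \log w + \E \log\big(1 + t\zeta/(2b_G)\big).
\]
The first term is $\mathcal{O}(t^2)$ because $\E w = 1$. By Fatou's lemma, the second is at least a positive multiple of $t$ for small $t$. This contradicts the optimality of $G$.

(iii) The function $D = \delta_0^{[r]} - M_G$ is nonnegative and increasing in $x$. Let $s(x) = (1 - x/\eps)_+$, $t \in (0,1)$ and $\tilde{G}_x = (1 - ts(x))G_x + ts(x)\delta_0$. Then $\delta_0^{[r]} - M_{\tilde{G}} = (1 - ts)D$ is increasing in $x$, so $\tilde{G} \in \G$, with
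\[
a_{\tilde{G}} = (1 - ts)a_G, \qquad b_{\tilde{G}} = (1 - ts)b_G + (t/\eps) D \one\{x < \eps\}.
\]
Divide $\Psi(\tilde{G}) - \Psi(G) \leq 0$ by $t$ and let $t \downarrow 0$. Fatou's lemma gives $\E[\one\{X < \eps\} D/b_G] \leq (r+1)\eps \, \PP(X < \eps)$. By the bounds on $f$, it follows that $\int_{x < \eps} D/b_G \leq C_f \eps^2$, and the Cauchy--Schwarz inequality yields
\[
\left( \frac{1}{\eps} \int_{x < \eps} D^{1/2} \right)^2 \leq C_f \int_{x < \eps} b_G \rightarrow 0, \quad \eps \downarrow 0.
\]
So $D(0+,y) = 0$ for almost all $y \in (0,1)$, which means $G_x \rightarrow \delta_0$. The other end is treated in the same way with $D = M_G - \delta_1^{[r]}$. Since the $F_x$ have uniformly bounded densities, $d_f(G,F) > 0$ on $\G^*$, and inconsistency follows as in (ii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:normal}]
The pair $(\Phi(X), \Phi(Y))$ satisfies (D) with a positive density. The family $G^*_x = \mathcal{N}(x, 2 - 2\rho)$ corresponds to a member of $\G$ with finite $\Psi$. The ratios $a_G/a_{G^*}$ and $b_G/b_{G^*}$ do not change under this transformation, so differences of $\Psi$ can be computed on $\R^2$. Let $\psi_-$ and $\psi_+$ be the densities of the independent variables $Y - X$ and $Y + X$. Then $a_{G^*} = b_{G^*} = \psi_-(y-x)$, and $(X,Y)$ has density $2\psi_-(y-x)\psi_+(y+x)$. By $\log s \leq s - 1$,
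\[
\Psi(G) - \Psi(G^*) \leq 2 \iint (a_G + b_G) \, \psi_+(x + y) \, dx \, dy - 2.
\]
The measure $(a_G + b_G) \, dx \, dy$ is bounded by the distributional derivative $(\partial_y - \partial_x) G_x(y)$. In the coordinates $(s,y) = (x + y, y)$, this is the derivative of $y \mapsto G_{s-y}(y)$, an increasing function with values in $[0,1]$. The double integral is thus at most $\int \psi_+(s) \, ds = 1$, and $G^*$ is a maximizer. Theorems \ref{thm:limit} and \ref{thm:inconsistent} (i) give convergence in $d$. This implies the stated uniform convergence, because $\hat{G}_{n;x}(y) \in [0,1]$ is monotone in both variables and the limit is a continuous family of continuous CDFs.

To find $c_1$, let $\Gamma$ be the graph on the observations whose edges are the discordant pairs. Its entropy $\mathcal{H}(\Gamma)$ is the minimum of $-n^{-1}\sum_i \log p_i$ over the convex hull of the indicator vectors of stable sets. For $G \in \G$ and uniform $V$, the random set $\{i: G_{X_i}^{-1}(V) = Y_i\}$ is stable, so $(G_{X_i}(\{Y_i\}))_{i}$ lies in this hull. Conversely, every stable set lies on the graph of an increasing function, whose point masses form a member of $\G$. Hence $\max \ell_n = -\mathcal{H}(\Gamma)$. Permutation graphs are perfect, and a perfect graph and its complement satisfy $\mathcal{H}(\Gamma) + \mathcal{H}(\Gamma^c) = \log n$ \citep{Csiszar1990}. For $\rho = 0$ the two entropies have the same law, so the limit of $\max \ell_n + \log(n)/2$ is zero. In this case $\Ent(f) = 0$ and $\Psi(G^*) = -\log 2$, which gives $c_1 = \log(2)/2$.
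\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:threshold} (i)]
Constants may now depend on $\Lambda$. One can assume $\xi = K^{1 + 1/r}/n \leq 1$. Put $t = \xi^{1/6}$ and $h = 1/\lceil K^{1/r}\xi^{-1/3} \rceil$, so that
\[
K^{1/r}h \leq \xi^{1/3}, \qquad K/(nh) \leq 2\xi^{2/3}.
\]
Let $\check{F}_j$ be the empirical distribution of sample $j$, with $\check{F}_j = F_j$ if $n_j = 0$, and let $D_{jl}$ be the restriction of $\check{F}_j - F_j$ to $I_l$. Define
\[
1/\theta_{jl} = 1 + \|q_{D_{jl}}\|_\infty / t + 2C_0 K l^{1-r} \|D_{jl}\| / t.
\]
Lemma \ref{lem:construct} applies to $\nu_{jl} = \theta_{jl} D_{jl}$. It gives ordered distributions with mass at least $\theta_{jl}/[(1 + 2t)n_j]$ at each observation of sample $j$ in $I_l$. Almost surely there are no ties, so the NPMLE minimizes the weighted Kullback--Leibler divergence from the $\check{F}_j$. Writing $\theta_{(i)}$ for the $\theta_{jl}$ that belongs to observation $i$,
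\begin{equation} \label{eq:kl}
\sum_j \frac{n_j}{n} \, \mathrm{KL}(\check{F}_j \, \| \, \hat{G}_j) \leq 2t + \frac{1}{n} \sum_{i = 1}^n \log(1/\theta_{(i)}).
\end{equation}
Condition on $Y_i = y \in I_l$ for an observation in sample $j$, and let $u_j = 1/(n_j h)$. In the coefficients $h^{-1}\int P_k \, dD_{jl}$ of \eqref{eq:legendre}, this observation contributes at most $Cu_j$, and the others contribute a centered sum with variance at most $Cu_j$. The conditional mean of $\|q_{D_{jl}}\|_\infty$ is therefore at most $C(u_j^{1/2} + u_j)$, and that of $\|D_{jl}\|$ is at most $Ch(1 + u_j)$. Using $l \geq y/h$ and $\log(1 + s + s') \leq s + r s'^{1/r}$ gives
\[
\E\big[\log(1/\theta_{(i)}) \mid Y_i = y\big] \leq \frac{C}{t} \Big[ u_j^{1/2} + u_j + K^{1/r} h (1 + u_j) y^{1/r - 1} \Big].
\]
Now $\E Y_i^{1/r - 1} \leq r\Lambda$, and the sum of $(n_j/n)u_j$ over the nonempty samples is at most $K/(nh)$. So the mean of \eqref{eq:kl} is at most $2t + C\xi^{1/3}/t \leq C\xi^{1/6}$. By Pinsker's inequality, the mean weighted total variation distance between the $\hat{G}_j$ and the $\check{F}_j$ is at most $C\xi^{1/12}$. By the Dvoretzky--Kiefer--Wolfowitz inequality, the error of the $\check{F}_j$ adds at most $C(K/n)^{1/2} \leq C\xi^{1/2}$.
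\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:threshold} (ii)]
Constants may now depend on $c$. Place each sample at the midpoint of its bin, and let $Z$ be the resulting set of points. For fixed $s \geq 1$ and large $n$, consider the grid with $h = 1/\lceil s n^\kappa \rceil$ whose columns are unions of bins with width between $w = sn^{-r\kappa}$ and $Cw$. It exists because $1/K \leq w/c$. Given the location of $z$, the mean of $N(z)$ is at most $1 + Cnwh \leq C$. So $\bar{\omega}_s = \omega(Z)/n$ has mean at most $C$, uniformly in $s$. Lemma \ref{lem:grid} with $s = 1$ shows that, for any $A \subseteq Z$,
\[
L_n(\hat{G};Z) \geq -C - \bar{\omega}_1, \qquad L_n(\hat{G}; Z \setminus A) \leq C + \bar{\omega}_1.
\]
Let $A$ consist of the points with abscissa in $[1/3, 2/3]$, so that $\#A \geq n/4$ for large $n$. Suppose that $R_n \leq \eps < 1$. Then there are $x < 1/4$ and $x' > 3/4$ such that $\hat{G}_x$ and $\hat{G}_{x'}$ are uniformly within $4\eps$ of the uniform CDF, and hence $\beta_{\hat{G}}([1/4,3/4] \times (0,1)) \leq 8\eps$. Take $s = \eps^{-\kappa}$. For large $n$, the columns that meet $A$ lie over $[1/4,3/4]$, and
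\[
1/w + 8\eps/h^r \leq C n^{r\kappa} \eps^\kappa.
\]
Lemma \ref{lem:grid} (i) yields $L_n(\hat{G};A) \leq C + (\kappa/4)\log \eps + \bar{\omega}_s$. Thus $R_n \leq \eps$ implies
\[
(\kappa/4)\log(1/\eps) \leq C + 2\bar{\omega}_1 + \bar{\omega}_s.
\]
For a sufficiently small fixed $\eps$, Markov's inequality gives $\PP(R_n \leq \eps) \leq 1/2$ for all large $n$. The argument applies along any subsequence, which proves the last statement of the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:binning}]
Given the bin memberships, (K) holds with $F_j$ equal to the law of $Y$ given that $X$ is in bin $j$; for a bin of probability zero, take any $F_x$ with $x$ in that bin. So $\E R_n \rightarrow 0$. The mean $\ell_1$ distance between the weights $n_j/n$ and the bin probabilities is at most $(K_n/n)^{1/2}$. Finally, since $K_n \rightarrow \infty$, the distribution $F_j$ for the bin that contains $x$ converges weakly to $F_x$ at each continuity point of $x \mapsto F_x$, hence for almost all $x$.
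\end{proof}

\section{Estimation on the range of the data} \label{app:range}
Assume (D) and that $0$ and $1$ are in the support of $Y$. Let $\tilde{G}_n$ maximize $\ell_n$ over the members of $\G_{K_n}$ with support in $[\min_i Y_i, \max_i Y_i]$, where $K_n$ is as in Theorem \ref{thm:limit}. For $r \leq 2$, the proof of Proposition \ref{prop:exists} shows that this includes the maximizer over distributions on the observed values, which is the version described by \citet{Henzi2021}. This estimator also approaches $\G^*$, so the inconsistency statements apply to it.

\begin{proof}[Proof that $\tilde{G}_n$ approaches $\G^*$]
In the proof of Theorem \ref{thm:limit}, the law of the sample enters only through Lemma \ref{lem:few} and the coupling with $Z'$. The theorem therefore remains true for samples from densities $g_n$ such that $g_n \rightarrow f$ in $L_1$ and the functions $g_n \log_+ g_n$ are uniformly integrable. Condition on the two observations with extreme responses $s < t$, and map $[s,t]$ affinely onto $[0,1]$. The other $n - 2$ observations are then independent with density proportional to $f(x, s + (t-s)y)$. These densities have both properties as $(s,t) \rightarrow (0,1)$, which holds almost surely.

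Replacing any $G_x$ by $(1 - 2/n)G_x + (\delta_0 + \delta_1)/n$ accommodates the two extreme observations at a cost of $\mathcal{O}(\log n)$ in the total log-likelihood, and their own contribution is never positive. So the rescaled $\tilde{G}_n$ maximizes $\ell_{n-2}$ for the other observations up to $\mathcal{O}(\log(n)/n)$, and it approaches $\G^*$ in probability. Undoing the affine map moves it by at most $s + 1 - t$ in $d$.
\end{proof}

\end{document}
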